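\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\pds}{\mathrm{p}_d\mathrm{sin}}
\newcommand{\cMT}{c_{\mathrm{MT}}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}
\title{High-Dimensional Menger-Type Curvatures:\\
Least Squares Errors without $d$-Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerman and Whitehouse bounded the least squares error of a $d$-regular measure
in a ball by the integral of a Menger-type curvature over the simplices whose
edges are all long. We give a short proof of their theorem in its original
Hilbert space setting. The mean squared volume of a simplex is at least a fixed
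multiple of the least squares error, whereas the simplices with a short edge
contribute at most a small multiple of that same error. The theorem follows by
subtraction. No separated balls are constructed, and no simplex or plane is
selected. We also derive the multiscale form of the theorem.
\end{abstract}

\noindent AMS Subject Classification (2020): 28A75, 60D05, 49Q15\\[4pt]
\noindent Keywords: least squares error, Ahlfors regular measure, Menger-type
curvature, volume sampling.

\section{Introduction}
We give an elementary proof of the main theorem of Lerman and
Whitehouse~\cite{LW09}, which controls the distance of a $d$-regular measure
from a $d$-plane by discrete curvatures of $d+2$ points.

The theorem is of interest because curvatures are explicit functions of
finitely many points, while the least squares error is an infimum over planes.
It also supplies one direction of the characterization of uniform
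rectifiability~\cite{DS91} by curvatures~\cite{LW09,LW11}.

\subsection*{Basic Setting}
Let $H$ be a real separable Hilbert space, and let $d$ be an integer with
$1\le d<\dim(H)$. Balls are closed, radii are finite, and a $d$-plane is an
affine subspace of dimension $d$. Throughout, $\mu$ is a \emph{$d$-regular}
Borel measure on $H$ with constant $C_\mu\ge1$, meaning that
\begin{equation}\label{eq:regular}
C_\mu^{-1}\, t^d\le\mu(B(x,t))\le C_\mu\, t^d
\qquad\text{for } x\in\supp(\mu),\quad 0<t\le\diam(\supp(\mu)).
\end{equation}
We assume $\diam(\supp(\mu))>0$, as otherwise there is nothing to prove. The
upper bound then holds for all $t>0$, since larger balls gain no more mass.

\subsection*{Simplices and their Curvature}
An $n$-simplex is a tuple $X=(x_0,\ldots,x_n)\in H^{n+1}$. We write $\min(X)$
and $\diam(X)$ for the lengths of its shortest and longest edges, and $L[X]$
for its affine hull. Its content $\MM_n(X)$ is $n!$ times the $n$-dimensional
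volume of its convex hull, with $\MM_0=1$. For $X\in H^{d+2}$, the polar sines
and the Menger-type curvature are given by
\[
\pds_{x_i}(X)=\frac{\MM_{d+1}(X)}{\prod_{j\ne i}\|x_j-x_i\|}\,,
\qquad
\cMT^2(X)=\frac{\sum_{i=0}^{d+1}\pds_{x_i}^2(X)}{(d+2)\diam(X)^{d(d+1)}}\,,
\]
where a quotient with vanishing denominator is taken to be zero.

\subsection*{Least Squares Errors via Curvatures}
For $B=B(x,t)$ and $\lambda>0$, set
$U_\lambda(B)=\{X\in B^{d+2}:\min(X)\ge\lambda t\}$ and
\[
\beta_2^2(x,t)=\inf_{d\text{-planes }L}\int_B
\left(\frac{\dist(y,L)}{2t}\right)^2\frac{\mathrm{d}\mu(y)}{\mu(B)}\,,
\qquad
\cMT^2(x,t,\lambda)=\int_{U_\lambda(B)}\cMT^2(X)\di\mu^{d+2}(X).
\]
The statement to be proved is \cite[Theorem~1.1]{LW09}.

\begin{theorem}\label{thm:main}
There are constants $0<\lambda_0<2$ and $C_1\ge1$, depending only on $d$ and
$C_\mu$, such that for every $x\in\supp(\mu)$ and $0<t\le\diam(\supp(\mu))$,
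\[
\beta_2^2(x,t)\,\mu(B(x,t))\le C_1\,\cMT^2(x,t,\lambda_0).
\]
\end{theorem}

\subsection*{Multiscale Errors via Curvatures}
For a ball $B$, let $3B$ be the concentric ball of three times the radius, and
put
\[
W_\lambda(B)=\{X\in B^{d+2}:\min(X)\ge\lambda\diam(X)>0\}.
\]
Integrating Theorem~\ref{thm:main} over scales and locations
gives \cite[Theorem~1.3]{LW09}.

\begin{theorem}\label{thm:multi}
There is a constant $C_2=C_2(d,C_\mu)\ge1$ such that every ball $B$ with
$\diam(B)\le\diam(\supp(\mu))$ satisfies
\[
\int_B\int_0^{\diam(B)}\beta_2^2(x,t)\,\frac{\mathrm{d}t}{t}\di\mu(x)
\le C_2\int_{W_{\lambda_0/2}(3B)}\cMT^2(X)\di\mu^{d+2}(X).
\]
\end{theorem}

\subsection*{Earlier Proofs and Related Methodology}
The difficulty in Theorem~\ref{thm:main} is the restriction to long edges.
Following L\'eger's argument for $d=1$~\cite{Leger}, the proof in~\cite{LW09}
selects $d+1$ points and estimates the error of the plane through them. The
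restricted integral gives no direct information about the mass near those
points. To reach that mass, the proof constructs $d+2$ balls in quantitatively
general position ($d$-separation), applies Chebyshev's inequality to four
families of sets, and compares auxiliary planes through their dihedral angles.
Meurer~\cite[Section~4]{Meurer} also uses separated balls. His version of the
theorem holds in $\mathbb{R}^n$ under weaker density assumptions, with the
curvature integrated over a larger ball.

Short arguments are known when the restriction is dropped. The closest to ours
is that of Lerman and Whitehouse in~\cite[Theorem~5.1]{LW12}; see also Ghinassi
and Goering~\cite[Section~3]{GG}. Those inequalities integrate over short
edges as well, so they are weaker in the respect that matters here.

We start from the unrestricted inequality and remove the short edges
afterwards, using the \emph{opposite} estimate, which bounds volumes by
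distances to a plane. This subtraction replaces all of the constructions
listed above. It is the only step for which we claim novelty, and we have not
found it in the literature.

The remaining ingredients are known, and each is proved below.
Lemma~\ref{lem:all} is a form of~\cite[Theorem~5.1]{LW12}. Its proof uses the
volume sampling computation of Deshpande, Rademacher, Vempala and
Wang~\cite{DRVW} and of Deshpande and Varadarajan~\cite{DV}, together with a
standard covering of a tube (compare~\cite[Proposition~2.1]{LW09}). Variants of
the pointwise bound~\eqref{eq:box} appear in~\cite{DV}
and~\cite[Proposition~3.2]{LW11}. The order of integration in
Lemma~\ref{lem:short} is used in~\cite[Section~6.1]{LW12}, there to bound
curvature integrals from above.

\subsection*{Organization of the Paper}
Section~\ref{sec:notation} rescales the problem to the unit ball, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
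Section~\ref{sec:multi} deduces Theorem~\ref{thm:multi}.
Section~\ref{sec:further} records some by-products of the argument.

\section{Basic Notation and Normalization}\label{sec:notation}
Fix $x$ and $t$ as in Theorem~\ref{thm:main}, and let $B=B(x,t)$. Define a
probability measure $\nu$ on the unit ball, and its least squares error $E$, by
\[
\nu(S)=\frac{\mu\big(B\cap(x+tS)\big)}{\mu(B)}\,,
\qquad
E=\inf_{d\text{-planes }L}\int\dist^2(y,L)\di\nu(y)=4\,\beta_2^2(x,t).
\]
The only further property of $\nu$ that we need is that, for Borel sets $S$ and
$r>0$,
\begin{equation}\label{eq:growth}
\diam(S)\le r\quad\Longrightarrow\quad\nu(S)\le C_\mu^2\,r^d.
\end{equation}
Indeed, either $x+tS$ misses $\supp(\mu)$, or it lies in a ball of radius $rt$
centered on $\supp(\mu)$. In both cases its measure is at most $C_\mu(rt)^d$,
while $\mu(B)\ge t^d/C_\mu$.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:main}

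\subsection{The Core of the Argument}
We compare the following two estimates, whose constants depend only on $d$ and
$C_\mu$.

\begin{lemma}\label{lem:all}
There is a constant $0<a<1$ such that
$\displaystyle\int\MM_{d+1}^2\di\nu^{d+2}\ge a\,E$.
\end{lemma}

\begin{lemma}\label{lem:short}
There is a constant $K\ge1$ such that
$\displaystyle\int_{\{\min(X)<\lambda\}}\MM_{d+1}^2\di\nu^{d+2}
\le K\lambda^d E$ for all $\lambda>0$.
\end{lemma}

Take $\lambda_0=(a/(2K))^{1/d}<1$. All of these quantities are finite, so
subtraction gives
\begin{equation}\label{eq:subtract}
\int_{\{\min(X)\ge\lambda_0\}}\MM_{d+1}^2\di\nu^{d+2}
\ \ge\ \frac a2\,E\ =\ 2a\,\beta_2^2(x,t).
\end{equation}
It remains to undo the scaling. The edges of any $X\in U_{\lambda_0}(B)$ have
length at most $2t$, so $\cMT^2(X)\ge\MM_{d+1}^2(X)/(2t)^{(d+1)(d+2)}$.
By~\eqref{eq:subtract} and $\mu(B)\ge t^d/C_\mu$,
\[
\cMT^2(x,t,\lambda_0)
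\ \ge\ \frac{\mu(B)^{d+2}\,t^{2(d+1)}}{(2t)^{(d+1)(d+2)}}\cdot 2a\,\beta_2^2(x,t)
\ \ge\ \frac{2a}{2^{(d+1)(d+2)}\,C_\mu^{d+1}}\;\beta_2^2(x,t)\,\mu(B).
\]
This is Theorem~\ref{thm:main}, with
$C_1=2^{(d+1)(d+2)}C_\mu^{d+1}/(2a)$.\qed

\subsection{The Proof of Lemma~\ref{lem:all}}
Let $N=\lceil 2C_\mu^2(2\sqrt d)^d\rceil$, and let $L'$ be any $(d-1)$-plane.
The orthogonal projection of the unit ball onto $L'$ is covered by $N^{d-1}$
cubes of side $2/N$. The points that project into a given cube and lie within
$1/N$ of $L'$ form a set of diameter at most $2\sqrt d/N$.
By~\eqref{eq:growth},
\[
\nu\{y:\dist(y,L')\le1/N\}\le N^{d-1}\,C_\mu^2\,(2\sqrt d/N)^d\le\tfrac12,
\qquad\text{so}\qquad
\int\dist^2(y,L')\di\nu(y)\ge\frac1{2N^2}\,.
\]
Now put $I_n=\int\MM_n^2\di\nu^{n+1}$, so that $I_0=1$. Since content is base
times height,
\begin{equation}\label{eq:recursion}
I_{n+1}=\int\MM_n^2(Y)\left(\int\dist^2(y,L[Y])\di\nu(y)\right)\mathrm{d}\nu^{n+1}(Y).
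\end{equation}
For $n<d$, the hull $L[Y]$ lies in a $(d-1)$-plane, so the inner integral is at
least $1/(2N^2)$. For $n=d$, it lies in a $d$-plane, so the inner integral is
at least $E$. Hence $I_d\ge a$ and $I_{d+1}\ge aE$, where $a=(2N^2)^{-d}$.\qed

\subsection{The Proof of Lemma~\ref{lem:short}}
Fix a $d$-plane $L$, and let $b=2^{d+1}(d+1)!$. We claim that every
$(d+1)$-simplex $X$ in the unit ball satisfies
\begin{equation}\label{eq:box}
\MM_{d+1}(X)\le b\,h,\qquad\text{where } h=\max_{0\le k\le d+1}\dist(x_k,L).
\end{equation}
We may assume $\dim(L[X])=d+1$. As this exceeds $\dim(L)$, some unit vector
$v_0$ parallel to $L[X]$ is orthogonal to $L$. Complete it to an orthonormal
basis $v_0,\ldots,v_d$ of the directions of $L[X]$. The coordinate
$\langle\cdot,v_0\rangle$ is constant on $L$, so at each vertex it is within
$h$ of that constant. The other coordinates of each vertex lie in $[-1,1]$.
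Thus the simplex lies in a box with sides $2h,2,\ldots,2$, which
proves~\eqref{eq:box}.

Next fix indices $i<j$ and $k$. At least one of $i,j$ differs from $k$, and we
integrate in that variable first. The condition $\|x_i-x_j\|<\lambda$ confines
it to a set of diameter at most $2\lambda$, so~\eqref{eq:growth} gives
\[
\int_{\{\|x_i-x_j\|<\lambda\}}\dist^2(x_k,L)\di\nu^{d+2}(X)
\le C_\mu^2\,(2\lambda)^d\int\dist^2(y,L)\di\nu(y).
\]
By~\eqref{eq:box} we have $\MM_{d+1}^2(X)\le b^2\sum_k\dist^2(x_k,L)$. Summing
over $k$ and over the pairs $i<j$, and then taking the infimum over $L$, proves
the lemma with $K=b^2(d+2)\binom{d+2}{2}\,2^d\,C_\mu^2$.\qed

\section{The Proof of Theorem~\ref{thm:multi}}\label{sec:multi}
As in~\cite[Section~5]{LW09}, we change the order of integration. Here $B$ is
the ball of Theorem~\ref{thm:multi}. Suppose that $x\in B$, $0<t\le\diam(B)$
and $X\in U_{\lambda_0}(B(x,t))$. Then $B(x,t)\subseteq3B$ and
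$\lambda_0t\le\min(X)\le\diam(X)\le2t$. Consequently,
\[
X\in W_{\lambda_0/2}(3B),\qquad x\in B(x_0,t),\qquad
\diam(X)/2\le t\le\diam(X)/\lambda_0.
\]
Theorem~\ref{thm:main} and~\eqref{eq:regular} give
$\beta_2^2(x,t)\le C_1C_\mu\,t^{-d}\,\cMT^2(x,t,\lambda_0)$ for
$x\in\supp(\mu)$. By Tonelli's theorem, the left side in
Theorem~\ref{thm:multi} is therefore at most
\[
C_1C_\mu\int_{W_{\lambda_0/2}(3B)}\cMT^2(X)
\left(\int_{\diam(X)/2}^{\diam(X)/\lambda_0}
\frac{\mu(B(x_0,t))}{t^{d+1}}\di t\right)\mathrm{d}\mu^{d+2}(X).
\]
Almost every $X$ has $x_0\in\supp(\mu)$, and then the inner integral is at most
$C_\mu\log(2/\lambda_0)$. We may thus take
$C_2=C_1C_\mu^2\log(2/\lambda_0)$.\qed

\section{Extensions and Further Directions}\label{sec:further}

\subsubsection*{An approximate least squares plane}
The proof in~\cite{LW09} also produces a nearly optimal plane through $d+1$
points of the support, and this feature is retained. Draw $Y$ from the
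probability measure $I_d^{-1}\MM_d^2\,\nu^{d+1}$, as in volume
sampling~\cite{DRVW}. By~\eqref{eq:recursion}, the expected value of
$\int\dist^2(y,L[Y])\di\nu(y)$ is $I_{d+1}/I_d$. Lemma~\ref{lem:short} with
$\lambda=3$ covers all simplices in the unit ball, so this ratio is at most
$3^dKE/a$. Hence some $d$-plane spanned by points of $\supp(\nu)$ is optimal up
to the factor $3^dK/a$.

\subsubsection*{Other measures and exponents}
The proof of Theorem~\ref{thm:main} uses the lower bound in~\eqref{eq:regular}
only for the ball $B(x,t)$ itself. The theorem therefore holds for any measure
that satisfies the upper bound at all radii, on any ball with
$\mu(B(x,t))\ge t^d/C_\mu$. Nor does the exponent $2$ play a role. Replacing
squares by $p$-th powers in the two lemmas gives, for $1\le p<\infty$,
\[
\inf_{d\text{-planes }L}\int\dist^p(y,L)\di\nu(y)
\le C\int_{\{\min(X)\ge\lambda\}}\MM_{d+1}^p\di\nu^{d+2},
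\]
with positive constants $C$ and $\lambda$ depending only on $d$, $p$ and
$C_\mu$.

\subsubsection*{The size of $\lambda_0$}
Our value of $\lambda_0$ is explicit, but we have not tried to optimize it. We
do not know how the largest admissible value depends on $d$ and $C_\mu$.

\end{document}
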